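\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Bigc}{Big}
\DeclareMathOperator{\spl}{sp}

\title{The $F$-signature function to second order}
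\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a globally $F$-regular projective variety. Lee and Pande proved that the leading coefficient $s_X(L)$ of the Frobenius splitting numbers of $(X,L)$ is a locally Lipschitz function of $L$. We prove the same for the second coefficient $\beta_X(L)$, on the whole big cone and with a uniform error term of optimal order. We then show that this regularity cannot be improved, even on the ample cone. There are smooth rational surfaces for which $\beta_X$ is not differentiable, and $s_X$ is not twice differentiable, at a dense set of ample classes of arbitrarily small Hausdorff codimension.
\end{abstract}
\maketitle

\section{Introduction}

The Frobenius splitting numbers of a local ring $R$ of characteristic $p$ count the free summands of the modules $F^e_*R$. Their leading coefficient is the \emph{$F$-signature} \cite{HL,Tuc}, which is positive precisely for strongly $F$-regular rings \cite{AL}. The projective varieties whose section rings are strongly $F$-regular are the \emph{globally $F$-regular} ones \cite{Smi,SS}.

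Let $X$ be such a variety, of dimension $d\ge1$, and write $q=p^e$. For a big Cartier divisor $L$, let $a_e(L)$ be the total number of summands $\cO_X$ in the sheaves $F^e_*\cO_X(mL)$, $m\geq0$. When $L$ is ample, this is the $e$-th splitting number of the section ring of $L$. The main theorem of \cite{LP1} says that
\[
s_X(L)=\lim_{e\to\infty} a_e(L)/q^{d+1}
\]
extends to a locally Lipschitz function on the real ample cone, homogeneous of degree $-1$. Lee and Pande recently extended this to the big cone \cite{LP2}. Our first result is that the next term of $a_e(L)$ obeys the same laws. Fix a norm on $N^1_\RR(X)$.

\begin{thm}\label{thm:main}
Let $X$ be a globally $F$-regular projective variety of dimension $d\geq1$. There is a unique function $\beta_X:\Bigc(X)\to\RR$ on the real big cone with the following properties.
\begin{enumerate}
\item $\beta_X(\lambda L)=\lambda^{-1}\beta_X(L)$ for all $\lambda>0$.
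\item $\beta_X$ is locally Lipschitz.
\item For every closed cone $\cC\subset\Bigc(X)\cup\{0\}$ there is a constant $C$ such that
\[
\bigl|\,a_e(L)-s_X(L)\,q^{d+1}-\beta_X(L)\,q^{d}\,\bigr|\le C\,\|L\|\,q^{d-1}
\]
for all $e\geq0$ and all Cartier divisors $L$ with non-zero class in $\cC$.
\end{enumerate}
\end{thm}

We assume neither that $K_X$ is $\QQ$-Cartier nor that section rings are finitely generated. The error term is optimal, and in general there is no third coefficient (Example~\ref{eg:third}). Both coefficients come from a single function $f_X$ on $\Cl(X)_\RR$, the \emph{splitting density}:
\begin{equation}\label{eq:formulas}
s_X(L)=\int_0^\infty f_X(tL)\,dt,\qquad
\beta_X(L)=-\frac12\,\frac{d}{d\eta}\Big|_{\eta=0}\int_0^\infty f_X\bigl(t(L+\eta K_X)\bigr)\frac{dt}{t}.
\end{equation}
Theorem~\ref{thm:RR} gives a version for Weil divisors and reflexive sheaves. As a by-product, it shows that $s_X$ has a locally Lipschitz differential $ds_X$.

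The second theorem of \cite{LP1} extends $s_X$ continuously to the non-zero nef classes. It has the following counterpart, which covers the whole pseudoeffective cone whenever that cone is polyhedral.

\begin{thm}\label{thm:boundary}
Let $\cP$ be a polyhedral cone of pseudoeffective classes on $X$ that contains a big class. Then $\beta_X$ and $ds_X$ extend continuously from $\cP\cap\Bigc(X)$ to $\cP\setminus\{0\}$.
\end{thm}

The model for this theory is the volume function. It is $C^{1,1}$ on the big cone of a complex projective manifold \cite{CT}, but on the ample cone it is a polynomial. One might therefore hope that $s_X$ is $C^2$ and $\beta_X$ is $C^1$ at least on the ample cone. By Rademacher's theorem, the derivatives in question exist almost everywhere. Our last theorem shows that they can nevertheless fail to exist on a very large set.

\begin{thm}\label{thm:sharp}
Suppose that $k$ has infinite transcendence degree over $\FF_p$, and let $0<\varepsilon<1$. There is a smooth globally $F$-regular projective surface $X$ over $k$ with the following property. In every non-empty open subset of the ample cone, the classes $L$ such that
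\begin{enumerate}
\item $s_X$ has no second-order Taylor expansion at $L$, and
\item $\beta_X$ is not differentiable at $L$
\end{enumerate}
form a set of Hausdorff dimension greater than $\rho(X)-\varepsilon$. In particular, $s_X$ is $C^2$ on no non-empty open set of ample classes.
\end{thm}

Already on a blow-up of $\PP^1\times\PP^1$ at four points, $s_X$ can fail to be twice differentiable at an ample Cartier class (Example~\ref{eg:four}).

Second coefficients of Hilbert--Kunz functions were found by Huneke, McDermott and Monsky \cite{HMM}, and Kurano \cite{Kur} related them to the canonical class. For one fixed ample $L$, the existence of a second coefficient can be deduced from \cite{HMM} and \cite{AE}. The content of Theorem~\ref{thm:main} is its dependence on $L$, the uniform error, and the passage to big divisors. From \cite{HMM} we take the idea of comparing consecutive values of $e$ through the class of $F_*\cO_X$. One-variable density functions are due to Trivedi \cite{Tri}. Meng and Mukhopadhyay \cite{MM} constructed them for the $F$-signature and studied them by convexity. The description of splittings by a pairing appears in \cite{Pan}. Our surfaces rest on the theory of syzygy gaps of Han, Monsky and Teixeira \cite{Han,Mon,Tei}.

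Section~2 writes the number of splittings as a signed sum of three subadditive functions. Section~3 constructs $f_X$. Theorems~\ref{thm:main}, \ref{thm:boundary} and \ref{thm:sharp} are proved in Sections~4, 5 and 6.

\medskip
We work over an algebraically closed field $k$ of characteristic $p>0$, and $q$ always means $p^e$. The variety $X$ is projective and globally $F$-regular, hence normal, of dimension $d\ge1$. The constants $C$ and $R$ may change from line to line, but they never depend on $e$.

\section{Preliminaries}

\subsection{Counting splittings}
For a reflexive sheaf $\cF$ on $X$, let $\spl_e(\cF)$ be the rank of the evaluation pairing
\begin{equation}\label{eq:pairing}
H^0(F^e_*\cF)\times\Hom(F^e_*\cF,\cO_X)\longrightarrow k.
\end{equation}
It is the number of summands $\cO_X$ in $F^e_*\cF$. We write $\spl_e(D)$ for $\spl_e(\cO_X(D))$, and similarly for other functions of sheaves. In the notation of \cite{LP1,LP2}, $\spl_e(D)=\dim H^0(D)/I_e(D)$, and $a_e(L)=\sum_m\spl_e(mL)$. Put
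\[
\phi^1_e(\cF)=h^0(\cF),\qquad \phi^2_e(\cF)=\dim\Hom(F^e_*\cF,\cO_X),\qquad \phi^3_e=\phi^1_e+\phi^2_e-\spl_e .
\]
The symbol $\phi_e$ will stand for any one of these three functions. They are additive on direct sums, and $\phi_{e+1}(\cF)=\phi_e(F_*\cF)$. Duality for Frobenius \cite[Section 4.1]{SS} identifies the dual of $F^e_*\cO_X(D)$ with $F^e_*\cO_X((1-q)K_X-D)$. Hence
\begin{equation}\label{eq:dual}
\phi^2_e(D)=h^0\bigl((1-q)K_X-D\bigr).
\end{equation}

\begin{lem}\label{lem:subadd}
If a complex of reflexive sheaves $0\to\cF'\to\cF\to\cF''\to0$ is exact outside a closed set of codimension at least two, then $\phi_e(\cF)\le\phi_e(\cF')+\phi_e(\cF'')$.
\end{lem}

\begin{proof}
Call the two spaces in \eqref{eq:pairing} $H(\cF)$ and $H^*(\cF)$. Both may be computed on the open set where the complex is exact. So we have exact sequences
\[
0\to H(\cF')\to H(\cF)\to H(\cF''),\qquad 0\to H^*(\cF'')\to H^*(\cF)\to H^*(\cF').
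\]
This settles $\phi^1_e$ and $\phi_e^2$. By linear algebra, $\phi^3_e(\cF)$ is the maximum of $\dim W+\dim W^*$ over all mutually orthogonal subspaces $W\subset H(\cF)$ and $W^*\subset H^*(\cF)$. Such a pair yields the orthogonal pair $(W\cap H(\cF'),\operatorname{im}W^*)$ for $\cF'$ and the orthogonal pair $(\operatorname{im}W,W^*\cap H^*(\cF''))$ for $\cF''$. The four dimensions add up to $\dim W+\dim W^*$.
\end{proof}

\subsection{A lattice of divisors}
If $E$ is a prime divisor, then $F_*\cO_X(D+E)/F_*\cO_X(D)$ has length $p^{d-1}$ at the generic point of $E$. With $c_0=c_1(F_*\cO_X)$, this and duality give the following identities in $\Cl(X)$:
\begin{equation}\label{eq:c1}
c_1(F_*\cO_X(D))=c_0+p^{d-1}D,\qquad 2c_0=p^{d-1}(p-1)K_X.
\end{equation}

A numerically trivial line bundle on $X$ is trivial \cite[Theorem 3.4]{LP1}, so $\Pic(X)$ is free of finite rank. Every Weil divisor is a difference of two whose linear systems are non-empty and without fixed components. Choose finitely many such divisors $B_1,\dots,B_\nu$ that generate a subgroup of $\Cl(X)$ containing $\Pic(X)$, $K_X$ and $c_0$. Any finite set of further classes may be included as well.

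Let $\Lambda$ be the free abelian group on the symbols $B_i$, and let $V=\Lambda\otimes\RR$ with the sup-norm. Lift $\Pic(X)$ to a subgroup of $\Lambda$, so that $N^1_\RR(X)\subset V$. Lift $c_0$ to $\Lambda$ too, and define $\kappa\in V$ by
\[
2c_0=p^{d-1}(p-1)\kappa .
\]
By \eqref{eq:c1}, $\kappa$ maps to $K_X$ in $\Cl(X)_\RR$.

Call $D\in\Lambda$ \emph{effective} if $h^0(D)>0$. Let $\cB\subset V$ be the interior of the convex cone spanned by the effective elements. By Kodaira's lemma, $\Bigc(X)\subset\cB$. The degree with respect to a fixed ample divisor is a linear form $\deg:V\to\RR$, and it is positive on $\cB$.

\begin{lem}\label{lem:effective}
Let $\Gamma\subset\cB$ be compact and let $R>0$. There is a $T>0$ such that $D\in\Lambda$ is effective whenever $\|D-tL\|\le R$ for some $L\in\Gamma$ and $t\geq T$.
\end{lem}

\begin{proof}
Put $B=\sum B_i$. By compactness, there are $\eta>0$ and finitely many effective $E_j$ such that $\Gamma-\eta B$ lies in the cone spanned by the $E_j$. Write $t(L-\eta B)=\sum t_jE_j$ with $t_j\ge0$. Then $D-\sum\lfloor t_j\rfloor E_j$ is at bounded distance from $t\eta B$. For large $t$ its coordinates are non-negative, so it is effective.
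\end{proof}

\section{Definition of the splitting density}

The aim of this section is the following statement, together with the estimates of Lemma~\ref{lem:estimates}.

\begin{thm}\label{thm:density}
There is a locally Lipschitz function $f_X:V\to\RR_{\geq0}$ such that
\[
f_X(\xi)=\lim_{e\to\infty}q^{-d}\spl_e(D_e)
\]
whenever $D_e\in\Lambda$ and $D_e/q\to\xi$. The value $f_X(\xi)$ depends only on the image of $\xi$ in $\Cl(X)_\RR$.
\end{thm}

For a function $g$ on $\Lambda$, write $\Delta_ig(D)=g(D+B_i)-g(D)$.

\begin{lem}\label{lem:differences}
\textup{(a)} If $E$ is effective, then $\Delta_i\phi_e(D)\le\Delta_i\phi_e(D+E)$ for all $D\in\Lambda$.

\textup{(b)} For every $M$ there is a $C$ such that $|\Delta_i\phi_e(D)|\le Cq^{d-1}$ whenever $\|D\|\le Mq$.
\end{lem}

\begin{proof}
(a) Choose members of $|E|$ and $|B_i|$ with no common component. Apply Lemma~\ref{lem:subadd} to the resulting Koszul complex
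\[
0\to\cO_X(D)\to\cO_X(D+B_i)\oplus\cO_X(D+E)\to\cO_X(D+B_i+E)\to0 .
\]

(b) Choose an ample Cartier divisor $A$ with all $A\pm B_j$ effective. Let $m$ be the sum of the absolute values of the coordinates of $D$. Then $mA-D$ is effective, so (a) gives
\[
0\le\Delta_ih^0(D)\le\Delta_ih^0(mA)\le h^0((m+1)A)-h^0(mA)\le C(m+1)^{d-1}.
\]
This treats $\phi_e^1$, and also $\phi_e^2$ by \eqref{eq:dual}. Next, fix an inclusion $\cO_X(D)\subset\cO_X(D+B_i)$. The pairings \eqref{eq:pairing} for $D$ and for $D+B_i$ restrict to the same pairing on
\[
H^0(F^e_*\cO_X(D))\times\Hom(F^e_*\cO_X(D+B_i),\cO_X).
\]
In each case we have passed to a subspace of codimension $O(q^{d-1})$. So $\Delta_i\spl_e(D)=O(q^{d-1})$, which treats $\phi_e^3$.
\end{proof}

By part (a), every second difference $\Delta_i\Delta_j\phi_e$ is non-negative. All our error terms will be expressed through the quantities
\[
\mu_e(D)=\sum_{\alpha=1}^3\sum_{i,j}\Delta_i\Delta_j\phi^\alpha_e(D),\qquad
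\mu_e^R(x)=\sum_{D\in\Lambda,\ \|D-x\|\le R}\mu_e(D)\quad(x\in V).
\]

Let $\theta:V\to\RR_{\geq0}$ be the product of the centered cubic B-splines in the coordinates. It is $C^2$, it is supported in $\|x\|\le2$, and $\sum_{D\in\Lambda}P(D)\theta(x-D)=P(x)$ for every affine function $P$. Put
\[
\widetilde\phi_e(x)=\sum_{D\in\Lambda}\phi_e(D)\,\theta(x-D),
\]
and let $P_x$ be the first-order Taylor polynomial of $\widetilde\phi_e$ at $x$. We write $\cF(D)$ for the reflexive hull of $\cF\otimes\cO_X(D)$.

\begin{lem}\label{lem:affine}
Let $\cF$ be a reflexive sheaf of rank $r\geq1$ whose first Chern class is represented by $c\in\Lambda$, and let $R_0>0$. There are $C$ and $R$ such that, for all $x\in V$ and all $D\in\Lambda$ with $\|D-x\|\le R_0$,
\[
\|\nabla^2\widetilde\phi_e(x)\|\le C\mu_e^R(x),\qquad
\bigl|\phi_e(\cF(D))-r\,P_x(D+c/r)\bigr|\le C\mu^R_e(x).
\]
\end{lem}

\begin{proof}
Consider a large lattice box of fixed size around $x$. Summing second differences from a corner shows that, on this box, $\phi_e$ is within $C\mu_e^R(x)$ of an affine function. The interpolation is linear and local, and it reproduces affine functions. This gives the first inequality, and it shows that the affine function may be taken to be $P_x$. Thus the second inequality holds when $r=1$.

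In general, choose an ample Cartier divisor $A$ such that $\cF(A)$ is globally generated. Then $r-1$ general sections of $\cF(A)$ are independent outside a set of codimension two. Outside such a set we obtain an exact sequence
\[
0\to\cO_X(-A)^{r-1}\to\cF\to\cO_X(c+(r-1)A)\to0.
\]
Lemma~\ref{lem:subadd} and the rank one case give
\[
\phi_e(\cF(D))\le rP_x(D+c/r)+C\mu_e^R(x).
\]
Now choose an exact sequence $0\to\cG\to\cO_X(-A)^{l}\to\cF\to0$ with $l>r$. The sheaf $\cG$ is reflexive, of rank $l-r$ and class $-lA-c$. By Lemma~\ref{lem:subadd} and the upper bound applied to $\cG$,
\[
\phi_e(\cF(D))\ge l\,\phi_e(D-A)-\phi_e(\cG(D))\geq rP_x(D+c/r)-C\mu_e^R(x).\qedhere
\]
\end{proof}

We now rescale, with a shift by half the canonical class:
\[
\Phi^\alpha_e(\xi)=q^{-d}\,\widetilde\phi^{\,\alpha}_e(q\xi+\kappa/2),\qquad f_e=\Phi^1_e+\Phi^2_e-\Phi^3_e .
\]

\begin{lem}\label{lem:estimates}
On each bounded set, the gradients of the $\Phi_e$ are bounded independently of $e$. Moreover, for all $\xi\in V$,
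\begin{align}
\|\nabla^2\Phi_e(\xi)\|&\le Cq^{2-d}\mu_e^R(q\xi),\label{eq:hessian}\\
|\Phi_{e+1}(\xi)-\Phi_e(\xi)|&\le Cq^{-d}\mu^R_e(q\xi).\label{eq:step}
\end{align}
\end{lem}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:differences}(b), and \eqref{eq:hessian} follows from Lemma~\ref{lem:affine}.

For \eqref{eq:step}, put $x=q\xi+\kappa/2$ and $y=pq\xi+\kappa/2$. Given $D\in\Lambda$ with $\|D-y\|\le2$, write $D=pD'+D''$, where $D''$ has coordinates in $\{0,\dots,p-1\}$. Then $\|D'-x\|$ is bounded and $F_*\cO_X(D)\cong(F_*\cO_X(D''))(D')$. Apply Lemma~\ref{lem:affine} to the finitely many sheaves $F_*\cO_X(D'')$, which have rank $p^d$. By \eqref{eq:c1},
\[
\phi_{e+1}(D)=\phi_e(F_*\cO_X(D))=p^dP_x\Bigl(\frac Dp+\frac{p-1}{2p}\kappa\Bigr)+O(\mu_e^R(x)).
\]
Multiply by $\theta(y-D)$ and sum over $D$. Since $\frac yp+\frac{p-1}{2p}\kappa=x$, we get $\widetilde\phi_{e+1}(y)=p^d\widetilde\phi_e(x)+O(\mu_e^R(x))$. After enlarging $R$, this is \eqref{eq:step}.
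\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
For bounded $\xi$ we have $\mu_e^R(q\xi)=O(q^{d-1})$ by Lemma~\ref{lem:differences}(b). So by Lemma~\ref{lem:estimates}, $\Phi_e$ converges locally uniformly to a locally Lipschitz function $\Phi$. Lemma~\ref{lem:differences}(b) also shows that $q^{-d}\phi_e(D_e)\to\Phi(\xi)$ whenever $D_e/q\to\xi$. Set $f_X=\Phi^1+\Phi^2-\Phi^3$. The last assertion holds because the kernel of $V\to\Cl(X)_\RR$ is spanned by linearly trivial elements of $\Lambda$.
\end{proof}

We also record where these functions are supported. A reflexive sheaf $\cF$ is both a subsheaf and a quotient of direct sums of line bundles. By \eqref{eq:dual}, there is therefore a constant $C$, depending on $\cF$, with
\begin{equation}\label{eq:support}
\begin{aligned}
\spl_e(\cF(D))\ne0\ &\Longrightarrow\ -C\le\deg D\le Cq,\\
f_e(\xi)\neq0\ &\Longrightarrow\ -C/q\le\deg\xi\le C .
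\end{aligned}
\end{equation}
By continuity, $f_X(\xi)=0$ unless $0<\deg\xi\le C$.

\section{Continuity of the second coefficient}

For $L\in\cB$ define
\[
s(L)=\int_0^\infty f_X(tL)\,dt,\qquad \sigma(L)=\int_0^\infty f_X(tL)\,\frac{dt}t .
\]
The second integral converges because $f_X$ is Lipschitz near $0$ and $f_X(0)=0$. These functions are homogeneous of degrees $-1$ and $0$.

\begin{thm}\label{thm:RR}
\textup{(a)} The functions $s$ and $\sigma$ are differentiable on $\cB$, with locally Lipschitz differentials.

\textup{(b)} Let $\cF$ be a reflexive sheaf of rank $r\ge1$ whose first Chern class is represented by $c\in\Lambda$. Let $\cC\subset\cB\cup\{0\}$ be a closed cone. There is a constant $C$ such that, for all $e\geq0$ and all non-zero $L\in\cC\cap\Lambda$,
\[
\Bigl|\sum_{m\in\ZZ}\spl_e(\cF(mL))-r\,s(L)\,q^{d+1}-d\sigma_L\bigl(c-\tfrac r2\kappa\bigr)\,q^d\Bigr|\le C\|L\|q^{d-1}.
\]
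\end{thm}

Take $\cF=\cO_X$. We see that $s=s_X$ on $\Bigc(X)$, and that $\beta_X(L)=-\frac12d\sigma_L(\kappa)$ has the three properties in Theorem~\ref{thm:main}. These properties determine $\beta_X$ first on integral classes and then everywhere. So Theorem~\ref{thm:RR} implies Theorem~\ref{thm:main} and \eqref{eq:formulas}.

\subsection{Idea of the proof}
A single second difference can be as large as $q^{d-1}$. However, first differences increase in effective directions. Along a line with big direction, the second differences therefore telescope, and their total is still only $O(q^{d-1})$. Summing the estimates of Section~3 along such a line thus gains a factor of $q$ over the pointwise bound. This gain gives both the second term and its regularity.

\subsection{Proof of Theorem~\ref{thm:RR}}

\begin{lem}[Key Lemma]\label{lem:key}
Let $\Gamma\subset\cB$ be compact and let $M,R>0$. There is a constant $C$ such that, for all $e$, all $L\in\Gamma$ and all $\xi$ with $\|\xi\|\le M$,
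\[
\int_{-M}^M\mu_e^R\bigl(q(\xi+tL)\bigr)\,dt\le Cq^{d-2},\qquad
\sum_{t\in\Sigma}\mu_e^R\bigl(q(\xi+tL)\bigr)\le Cq^{d-1}.
\]
Here $\Sigma$ is any subset of $[-M,M]$ whose points are at least $1/q$ apart.
\end{lem}

\begin{proof}
Let $Y$ be the set of $D\in\Lambda$ such that $\|D-q\xi-\tau L\|\le R$ for some $\tau$ with $|\tau|\le Mq$. Choose one such $\tau=\tau(D)$ for each $D\in Y$. A given $D$ contributes to $\mu_e^R(q(\xi+tL))$ only for $t$ in an interval of length $O(1/q)$. So it suffices to show that $\sum_{D\in Y}\mu_e(D)\le Cq^{d-1}$.

Take $T$ from Lemma~\ref{lem:effective}, applied with $2R+1$ in place of $R$. The number of $D\in Y$ with $\tau(D)$ in an interval of length $T$ is uniformly bounded. Hence $Y$ splits into a bounded number of sequences $D_1,\dots,D_l$ with $\tau(D_{m+1})-\tau(D_m)\geq T$. In such a sequence, every $D_{m+1}-D_m-B_j$ is effective.

Let $g=\sum_{\alpha,i}\Delta_i\phi^\alpha_e$, so that $\mu_e=\sum_j\Delta_jg$. By Lemma~\ref{lem:differences}(a), $g(D_m+B_j)\le g(D_{m+1})$. By Lemma~\ref{lem:differences}(b), it follows that
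\[
\sum_{m=1}^l\Delta_jg(D_m)\le g(D_l+B_j)-g(D_1)\le Cq^{d-1}.\qedhere
\]
\end{proof}

Combining the Key Lemma with \eqref{eq:hessian}, we obtain
\begin{equation}\label{eq:linehessian}
\int_{-M}^M\|\nabla^2\Phi_e(\xi+tL)\|\,dt\le C\qquad(L\in\Gamma,\ \|\xi\|\le M).
\end{equation}
The same bound then holds for $f_e$.

\begin{proof}[Proof of Theorem~\ref{thm:RR}]
(a) Let $(L,\xi)$ vary in a relatively compact open subset of $\cB\times V$. By \eqref{eq:support} we may choose $M$ so that $f_e(\xi+tL)$ and $f_e(tL)$ vanish for $|t|\geq M$ and all $e$. Put
\[
I_e(L,\xi)=\int_{-M}^Mf_e(\xi+tL)\,dt,\qquad \sigma_e(L)=\int_0^M\bigl(f_e(tL)-f_e(0)\bigr)\frac{dt}t .
\]
By dominated convergence, these $C^2$ functions tend to $I(L,\xi)=\int_\RR f_X(\xi+tL)\,dt$ and to $\sigma(L)$. Their gradients are uniformly bounded by Lemma~\ref{lem:estimates}, and their Hessians by \eqref{eq:linehessian}. By the Arzel\`a--Ascoli theorem the gradients converge, and $I$ and $\sigma$ have locally Lipschitz differentials. Since $s(L)=I(L,0)$, this proves (a).

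By \eqref{eq:support} we also have
\[
\nabla_\xi I_e(L,0)-\nabla\sigma_e(L)=\int_{-M}^0\nabla f_e(tL)\,dt=O(1/q).
\]
So, uniformly for $(L,\xi)$ in compact subsets of $\cB\times V$,
\begin{equation}\label{eq:taylor}
I(L,\xi)=s(L)+d\sigma_L(\xi)+O(\|\xi\|^2).
\end{equation}

(b) Write $L=\lambda L_0$ with $\lambda=\|L\|\geq1$. Then $L_0$ lies in a fixed compact subset of $\cB$. Put
\[
v=\frac cr-\frac\kappa2,\qquad \xi_m=\frac vq+\frac{m\lambda}{q}L_0 .
\]
By \eqref{eq:support}, only indices with $|m|\lambda/q\le M$ contribute to the sums below, for a fixed $M$. Lemma~\ref{lem:affine}, with $x=mL+c/r=q\xi_m+\kappa/2$, gives
\[
\bigl|\spl_e(\cF(mL))-rq^df_e(\xi_m)\bigr|\le C\mu^R_e(q\xi_m).
\]
By the Key Lemma, the sum of these errors is $O(q^{d-1})$. For every $e'\geq e$, the numbers $m\lambda/q$ are at least $p^{-e'}$ apart. So \eqref{eq:step} and the Key Lemma give $\sum_m|f_{e'+1}(\xi_m)-f_{e'}(\xi_m)|\le Cp^{-e'}$. Summing over $e'\geq e$, we conclude that
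\begin{equation}\label{eq:l1}
\sum_m\bigl|\spl_e(\cF(mL))-rq^df_X(\xi_m)\bigr|\le Cq^{d-1}.
\end{equation}

For a compactly supported $C^2$ function $g$ on $\RR$ and $h>0$, the trapezoidal rule gives $|\sum_mg(mh)-h^{-1}\int g|\le\frac h8\int|g''|$. Apply it with $g(t)=f_{e'}(v/q+tL_0)$ and $h=\lambda/q$. Use \eqref{eq:linehessian}, let $e'\to\infty$, and then use \eqref{eq:taylor} and homogeneity:
\[
\sum_mf_X(\xi_m)=\frac q\lambda\,I(L_0,v/q)+O(\lambda/q)=q\,s(L)+d\sigma_L(v)+O(\lambda/q).
\]
Together with \eqref{eq:l1}, this proves (b).
\end{proof}

\begin{eg}\label{eg:third}
Let $X=(\PP^1)^d$ with $d\geq2$, and let $L=\cO(n,\dots,n)$. Write $y_+=\max(y,0)$. Counting monomials and applying the Euler--Maclaurin formula gives
\[
a_e(L)=\sum_m\bigl(q-|mn+1-q|\bigr)_+^d=\frac{2q^{d+1}}{(d+1)n}+nd\Bigl(y_e^2-y_e+\frac16\Bigr)q^{d-1}+O(q^{d-2}),
\]
where $y_e$ is the fractional part of $(q-1)/n$. For $n$ prime to $p$ we have $y_e=0$ infinitely often. So the error term in Theorem~\ref{thm:main} is optimal in both $q$ and $\|L\|$. For $n=p+1$, the number $y_e$ alternates between $0$ and $1-2/n$, so there is no third coefficient.
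\end{eg}

\section{Extending the second coefficient to the boundary}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Let $L_0\in\cP$ be non-zero. Then $L_0\in\overline\cB$, and $\deg L_0>0$ by the Hodge index theorem. Choose $M$ so that $f_X(tL)=0$ for $t\geq M$ and all $L\in V$ near $L_0$. For $w\in\{0,1\}$ and $\Phi\in\{\Phi^1,\Phi^2,\Phi^3\}$, put
\[
J(L)=\int_0^M\bigl(\Phi(tL)-\Phi(0)\bigr)t^{w-1}dt .
\]
As in the proof of Theorem~\ref{thm:RR}(a), $J$ is $C^1$ on $\cB$, and its derivative in the direction $B_i$ is
\[
G(L)=\lim_{e\to\infty}\int_0^Mt^w\,(\partial_i\Phi_e)(tL)\,dt .
\]
Near $L_0$, the partial derivatives of $\sigma$ and $s$ are signed sums of such functions $G$. So it suffices to show that $G(L)$ has a limit as $L\to L_0$ in $\cP\cap\cB$.

The formula for $G$ shows that $G$ is bounded on bounded sets. A change of variable shows that $G(\lambda L)=G(L)+O(\lambda-1)$ for $1\le\lambda\le2$ and bounded $L$. Passing to the limit in Lemma~\ref{lem:differences}(a), we get
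\[
\Phi(\xi+\eta B_i)-\Phi(\xi)\le\Phi(\xi+E+\eta B_i)-\Phi(\xi+E)\qquad(\eta>0,\ E\in\overline\cB).
\]
Therefore $G(L)\le G(L+E)$ for $E\in\overline\cB$. In particular, $G_0=\inf_{E\in\cB}G(L_0+E)$ is finite.

For each $E\in\cB$ we eventually have $L_0+E-L\in\cB$. Hence $\limsup G(L)\le G_0$. Conversely, fix $\lambda\in(1,2]$. Since $\cP$ is cut out by finitely many linear inequalities, eventually $\frac{1+\lambda}2L-L_0\in\cP$. Then $\lambda L-L_0\in\cB$, and
\[
G(L)\geq G(\lambda L)-C(\lambda-1)\geq G_0-C(\lambda-1).
\]
Letting $\lambda\to1$ gives $\liminf G(L)\geq G_0$.
\end{proof}

\begin{eg}
Unlike $s_X$, the extension of $\beta_X$ need not vanish at classes that are not big. On $\PP^1\times\PP^1$ we have $f_X(x,y)=(1-|x-1|)_+(1-|y-1|)_+$. For $0<x<y/2$ this gives $s_X=x/y^2$, $\sigma=x/y$ and $\beta_X=1/y-x/y^2$.
\end{eg}

\section{Failure of higher regularity on the ample cone}

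Fix $n\geq2$ and put $N=2n$. Let $\lambda_1,\dots,\lambda_N\in k$ be algebraically independent over $\FF_p$. In this section, $X$ is the blow-up of $\PP^1\times\PP^1$ at the points $(\lambda_j,0)$ for $j\le n$ and $(\lambda_j,\infty)$ for $j>n$. We compute $f_X$ on the ample cone, and then prove Theorem~\ref{thm:sharp} by taking $n$ large.

For $u\in\RR^N$ write $|u|=\sum|u_j|$, and let $\one=(1,\dots,1)$. Call $\zeta\in\ZZ^N$ \emph{odd} if $\sum \zeta_j$ is odd. Define
\[
\delta_e(u)=\max_{\zeta\text{ odd}}\Bigl(\frac1q-\Bigl|u-\frac \zeta q\Bigr|\Bigr)_+,\qquad \delta=\sup_{e\geq0}\delta_e .
\]
These functions are $1$-Lipschitz for $|\cdot|$ and are unchanged by sign changes of the coordinates.

\subsection{Syzygy gaps}
Let $\ell_j=x-\lambda_jy\in k[x,y]$. For $u\in\{0,\dots,q\}^N$ put $\ell^u=\prod\ell_j^{u_j}$. The syzygy module of $(x^q,y^q,\ell^u)$ is free on two generators, of degrees $n_1(u)\le n_2(u)$, and $n_1+n_2=2q+|u|$. The \emph{syzygy gap} is $\gamma_q(u)=n_2-n_1$. The following lemma is the analogue, for generic linear forms, of Han's theorem on three linear forms \cite{Han}. The reduction to local maxima follows \cite{Mon,Tei}.

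\begin{lem}\label{lem:gap}
If $|u|\le2q$, then $\gamma_q(u)=q\,\delta(u/q)$.
\end{lem}

\begin{proof}
Let $\epsilon_j$ be the $j$-th unit vector. A syzygy $(g_1,g_2,g_3)$ for $u+\epsilon_j$ gives the syzygy $(g_1,g_2,\ell_jg_3)$ for $u$. One for $u$ gives the syzygy $(\ell_jg_1,\ell_jg_2,g_3)$ for $u+\epsilon_j$. Hence $n_1(u+\epsilon_j)-n_1(u)$ is $0$ or $1$, and accordingly $\gamma_q(u+\epsilon_j)-\gamma_q(u)$ is $1$ or $-1$. Moreover, $\gamma_q(u)\equiv|u|\pmod 2$, and $\gamma_{pq}(pu)=p\gamma_q(u)$ because Frobenius is flat.

We first show that $\gamma_q(u)\geq q\,\delta_{e'}(u/q)$ for every $e'$. Put $q'=p^{e'}$. By scaling we may assume $q\geq q'$. If $\zeta$ is odd and $|u/q-\zeta/q'|<1/q'$, then $\zeta\in\{0,\dots,q'\}^N$, and $\gamma_{q'}(\zeta)\geq1$ by parity. So $\gamma_q(u)\geq q/q'-|u-q\zeta/q'|$, as required.

It remains to prove that, for all $u\in\{0,\dots,q\}^N$,
\begin{equation}\label{eq:gapupper}
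\gamma_q(u)\le\max\{q\,\delta(u/q),\ |u|-2q\}.
\end{equation}
We use induction on $e$. For $q=1$ it holds because $\gamma_1(0)=0$ and $\gamma_1(u)=\bigl||u|-2\bigr|$ for $u\neq0$.

Let $q>1$. The right side of \eqref{eq:gapupper} is $1$-Lipschitz. So if \eqref{eq:gapupper} fails at $u$, it also fails at any neighbor with a larger gap. We may therefore assume that all neighbors of $u$ in the cube have gap $\gamma_q(u)-1$. If $p$ divides every $u_j$, we conclude by induction. If $\gamma_q(u)=1$, then $u$ is odd and $q\,\delta(u/q)\geq1$.

In the remaining case, $\gamma_q(u)\geq2$ and $p\nmid u_j$ for some $j$. We show that this is impossible. Both $u\pm\epsilon_j$ lie in the cube, and
\[
n_1(u-\epsilon_j)=n_1(u)<n_1(u+\epsilon_j).
\]
Choose a non-zero syzygy $g_1x^q+g_2y^q+g_3\ell^u=0$ of degree $n_1(u)$, with coefficients in $\FF_p(\lambda_1,\dots,\lambda_N)$. Differentiating with respect to $\lambda_j$ gives
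\[
g_1'x^q+g_2'y^q+(\ell_jg_3'-u_jyg_3)\,\ell^{u-\epsilon_j}=0 .
\]
This is a syzygy for $u-\epsilon_j$ in the minimal degree. Since $\gamma_q(u-\epsilon_j)\geq1$, it is a scalar multiple of $(g_1,g_2,\ell_jg_3)$. As $p\nmid u_j$, it follows that $\ell_j$ divides $g_3$. Then $(g_1,g_2,g_3/\ell_j)$ is a non-zero syzygy for $u+\epsilon_j$ of degree $n_1(u)$, a contradiction.
\end{proof}

\subsection{The splitting density of the surface}
Let $x$ and $z$ be the affine coordinates on the two factors. Let $S_0,S_\infty\subset X$ be the strict transforms of $z=0$ and $z=\infty$, and let $G$ be the fiber $x=\infty$. The fiber $x=\lambda_j$ is $U_j+W_j$, where $U_j$ meets $S_0$ and $W_j$ meets $S_\infty$. We have
\[
\operatorname{div}(z)=S_0-S_\infty+\sum_{j\le n}U_j-\sum_{j>n}W_j,\qquad
K_X=\operatorname{div}\Bigl(dx\wedge\frac{dz}z\Bigr)=-2G-S_0-S_\infty .
\]
For $h,a\in\RR$ and $b\in\RR^N$, write
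\[
(h,a,b)=hG+a(S_0+S_\infty)+\tfrac12\textstyle\sum_j b_j(W_j-U_j).
\]
Its intersection numbers with $U_j$ and $W_j$ are $a\pm b_j$. Those with $S_0$ and $S_\infty$ are $h-na\mp\frac12\sum b_j$. So $(h,a,b)$ are coordinates on $N^1_\RR(X)$, which has dimension $\rho=N+2$, and $K_X=(-2,-1,0)$.

Scaling $z$ degenerates any curve to a sum of fiber components and the curves $S_0,S_\infty$. Hence $(h,a,b)$ is ample if and only if $|b_j|<a$ for all $j$ and $h>na+\frac12|\sum b_j|$. By convexity, an ample class $(1,a,b)$ satisfies
\begin{equation}\label{eq:ample}
a<\tfrac12,\qquad |\chi\one-b|<2\quad\text{for all real }\chi\text{ with }|\chi|\le a .
\end{equation}

Sections of $(1-q)K_X$ lie in $k[x,z^{\pm1}]$. Under duality, \eqref{eq:pairing} is computed by the Cartier operator on $dx\wedge dz/z$. It sends $g\in H^0(D)$ and $g'\in H^0((1-q)K_X-D)$ to the $q$-th root of the coefficient of $x^{q-1}z^0$ in $gg'$.

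In particular, for $q>N$ the section $x^{q-1-N}\prod(x-\lambda_j)$ of $(1-q)K_X$ splits the map $\cO_X\to F^e_*\cO_X(E)$, where $E=G+S_0+S_\infty+\sum(U_j+W_j)$. The complement of $E$ is smooth and affine. By \cite[Theorem 3.9]{SS}, these two facts imply that $X$ is globally $F$-regular.

\begin{prop}\label{prop:formula}
If $|b_j|<a$ for all $j$, then
\begin{equation}\label{eq:f}
f_X(h,a,b)=\int_{|\chi|\le\min(a,1-a)}\Bigl(1-\tfrac12|\chi\one-b|-\max\bigl\{|h-1|,\ \tfrac12\delta(\chi\one-b)\bigr\}\Bigr)_+d\chi .
\end{equation}
\end{prop}

\begin{proof}
Let $D=(H,A,\bar b)$ have integer coordinates, with each $\bar b_j$ even and $|\bar b_j|\le A$. The space $H^0(D)$ is spanned by functions $g(x)z^i$ with $g\in k(x)$. Put $u_j=|i-\bar b_j|$. By the formula for $\operatorname{div}(z)$, a non-zero such function is a section exactly when
\[
|i|\le A,\qquad \deg g\le H,\qquad \operatorname{ord}_{\lambda_j}g\geq\tfrac12(u_j\mp i)\quad\text{for all }j,
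\]
and $g$ has no other finite poles. The upper sign is for $j\le n$ and the lower for $j>n$.

The same description applies to $(1-q)K_X-D=(2q-2-H,\,q-1-A,\,-\bar b)$, and the weight $i$ pairs only with the weight $-i$. So the pairing is a direct sum of blocks, indexed by the $i$ with $|i|\le\min(A,q-1-A)$. For these $i$ we have $u_j<q$. After removing the forced factors, the $i$-th block pairs polynomials $g$ and $g'$ of degrees at most
\[
m=H-\tfrac12|u|\qquad\text{and}\qquad m'=2q-2-H-\tfrac12|u|,
\]
through the coefficient of $x^{q-1}$ in $gg'\prod(x-\lambda_j)^{u_j}$.

Suppose $m,m'\geq0$, and homogenize. We have $m+m'+|u|=2q-2$, and $k[x,y]/(x^q,y^q)$ is Gorenstein with socle $(xy)^{q-1}$. So the left kernel of the block is the degree $m$ part of $(x^q,y^q):\ell^u$. Since $m+|u|<2q$, this is isomorphic to the space of syzygies of degree $m+|u|$. The rank of the block is therefore
\begin{align*}
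m+1-\sum_{\alpha=1}^2\bigl(m+|u|+1-n_\alpha\bigr)_+
&=\min\{m+1,\ m'+1,\ n_1-|u|\}\\
&=\Bigl(q-\tfrac12|u|-\max\bigl\{|H+1-q|,\ \tfrac q2\delta(u/q)\bigr\}\Bigr)_+ ,
\end{align*}
by Lemma~\ref{lem:gap}. If $m<0$ or $m'<0$, both the rank and the last expression are zero. Now sum over $i$, divide by $q^2$, and let $D/q\to(h,a,b)$.
\end{proof}

\subsection{Truncating the formula}
For $l\geq0$, let $\delta_{<l}=\max_{e<l}\delta_e$, with $\delta_{<0}=0$. On the ample cone, define $f^{[l]}$ by \eqref{eq:f} with $\delta_{<l}$ in place of $\delta$. Define $s^{[l]}$ and $\sigma^{[l]}$ from $f^{[l]}$ by the integrals of Section~4. Since $f^{[l]}\geq f_X$, the remainders
\[
\Theta_1=s^{[l]}-s_X,\qquad\Theta_0=\sigma^{[l]}-\sigma
\]
are non-negative. Finally, put
\[
Z_l=\{b\in\RR^N:\ \delta_e(\chi\one-b)=0\text{ for all }\chi\in\RR\text{ and all }e\geq l\}.
\]

\begin{lem}\label{lem:truncation}
\textup{(a)} The functions $s^{[l]}$ and $\sigma^{[l]}$ are smooth outside finitely many hyperplanes.

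\textup{(b)} If $L=(1,a,b)$ is ample and $b\in Z_l$, then $\Theta_0(L)=\Theta_1(L)=0$.

\textup{(c)} Let $L=(1,a,b)$ be ample, and suppose that $\delta_{<l}$ vanishes near $\chi_0\one-b$ for some $\chi_0\in(-a,a)$. Then there is a $c>0$ with the following property. If $q$ is large, $L'=(1,a',b')$ is close enough to $L$, and $|qb'-\zeta|\le\frac14$ for some odd $\zeta$, then $\Theta_0(L')\geq c/q^2$ and $\Theta_1(L')\geq c/q^2$.
\end{lem}

\begin{proof}
(a) The integrand defining $f^{[l]}$ is piecewise affine in $(h,a,b,\chi)$, with bounded support and finitely many polyhedral pieces. So $f^{[l]}$ is polynomial on each chamber of a finite arrangement of affine hyperplanes. For $L$ outside finitely many linear hyperplanes, the ray of $L$ crosses the walls at distinct times that depend smoothly on $L$. The polynomial on the first chamber met by the ray vanishes at the origin, because $f^{[l]}\le2a$. The claim follows.

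(b) For $e\geq l$, the Lipschitz property and \eqref{eq:ample} give
\[
\delta_e(\chi\one-tb)\le|t-1|\,|b|\le2|t-1|.
\]
So these $\delta_e$ do not affect the maximum in \eqref{eq:f}, and $f_X(tL)=f^{[l]}(tL)$ for all $t>0$.

(c) For $m\in\ZZ$ the vector $m\one-\zeta$ is odd, since $N$ is even. Suppose $|\chi-m/q|\le1/(4Nq)$ and $|t-1|\le1/(16q)$. Since $|b'|<2$,
\[
\Bigl|\chi\one-tb'-\frac{m\one-\zeta}q\Bigr|\le\frac1{4q}+\frac1{4q}+\frac1{8q},
\qquad\text{so}\qquad \tfrac12\delta(\chi\one-tb')\geq|t-1|+\frac1{8q}.
\]
Fix a small interval $J$ around $\chi_0$. For $\chi\in J$, $t$ near $1$ and $L'$ near $L$, we have $|\chi|\le\min(ta',1-ta')$ and $\delta_{<l}(\chi\one-tb')=0$. By \eqref{eq:ample}, $1-\frac12|\chi\one-tb'|$ is also bounded below by a positive constant.

Thus for large $q$ and $|t-1|\le1/(16q)$, the integrand of $f^{[l]}(tL')$ exceeds that of $f_X(tL')$ by at least $1/(8q)$ on a subset of $J$ of measure at least $|J|/(4N)$. Integrating over $\chi$ and $t$ gives the claim.
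\end{proof}

For large $N$, the hypothesis of (c) always holds, and the hypothesis of (b) holds on a large set.

\begin{lem}\label{lem:escape}
Let $N\geq200$, and let $(1,a,b)$ be ample. There is a $\chi_0\in(-a,a)$ such that every $\delta_e$ vanishes in a neighborhood of $\chi_0\one-b$.
\end{lem}

\begin{proof}
Call $\chi\in(-a,a)$ \emph{$q$-bad} if $y=q(\chi\one-b)$ satisfies $|y-\zeta|\le1$ for some odd $\zeta$. We need a point that is $q$-bad for no $q$.

Suppose first that $qa<1/6$ and that $\chi$ is $q$-bad. Every coordinate satisfies $|y_i|<2qa<1/3$, so $\zeta=\pm\epsilon_j$ for some $j$. Then $|y|\le2|y_j|$, and hence $|\chi\one-b|\le4a$. All such $\chi$ lie in a single interval of length $8a/N$. Choose a closed interval $J_0\subset(-a,a)$ of length $a/2$ that avoids it.

We now construct nested closed intervals $J_i$ of lengths $w_i=8^{-i}a/2$. Given $J_i$, there are at most three values of $q$ with $1/12\le qw_i<2/3$. For such a $q$, any two $q$-bad points $\chi,\chi'\in J_i$ satisfy
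\[
N\operatorname{dist}\bigl(q(\chi-\chi'),\ZZ\bigr)\le2,\qquad q|\chi-\chi'|<2/3 .
\]
Hence $|\chi-\chi'|\le2/(Nq)\le24w_i/N$. So the bad points for these $q$ lie in three intervals of total length less than $w_i/2$. The rest of $J_i$ contains a closed interval $J_{i+1}$ of length $w_i/8$.

Every $q$ with $qa\geq1/6$ is treated at some step. So we may take $\chi_0\in\bigcap J_i$.
\end{proof}

\begin{lem}\label{lem:dimension}
Given $\varepsilon>0$, we have $\dim_H(Z_0\cap[0,1]^N)>N-\varepsilon$ for all large $N$.
\end{lem}

\begin{proof}
Put $Q=p^2\geq4$. Let $\mathcal D\subset\{0,\dots,Q-1\}^N$ consist of the vectors with at least $Q^2$ entries equal to $0$ and at least $Q^2$ entries equal to $2$. The points $b=\sum_{i\geq1}Q^{-i}v_i$ with all $v_i\in\mathcal D$ form a self-similar set of Hausdorff dimension $\log\#\mathcal D/\log Q$. This exceeds $N-\varepsilon$ for large $N$, because $\#\mathcal D/Q^N\to1$.

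Let $b$ be such a point and let $i\geq0$. Modulo $\ZZ$, the vector $Q^ib$ has $Q^2$ coordinates in $[0,1/Q]$ and $Q^2$ coordinates in $[2/Q,3/Q]$. These two arcs of $\RR/\ZZ$ are at distance $1/Q$. Pairing off the coordinates shows that $\chi\one-Q^ib$ is at distance at least $Q$ from $\ZZ^N$, for every $\chi\in\RR$. Dividing by $p$, we see that $\chi\one-p^{-1}Q^ib$ is always at distance at least $Q/p\geq1$ from $\ZZ^N$. Hence $b\in Z_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
Choose an even $N\geq200$ as in Lemma~\ref{lem:dimension}. Let $\Omega$ be a non-empty open subset of the ample cone. Let $\cZ$ be the set of ample classes $(h,a,b)$ with $b/h\in Z_l$. We have $Z_l=p^{-l}Z_0$, and $Z_0$ is invariant under translation by $2\ZZ^N$. So we may fix $l$ large enough that
\[
\dim_H(\cZ\cap\Omega)>\rho-\varepsilon>\rho-1 .
\]

A \emph{tangent direction} of $\cZ$ at $L$ is a limit of vectors $(L'-L)/\|L'-L\|$ with $L'\in\cZ\setminus\{L\}$ tending to $L$. Remove from $\cZ\cap\Omega$ the following classes:
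\begin{enumerate}
\item those on the hyperplanes of Lemma~\ref{lem:truncation}(a);
\item those for which $b_1,\dots,b_N$ are linearly dependent over $\QQ$;
\item those at which the tangent directions of $\cZ$ do not span $N^1_\RR(X)$.
\end{enumerate}
The first two sets lie in countably many hyperplanes. For $L$ in the third, there are a projection $\pi$ forgetting one coordinate and an integer $m$ such that
\[
\|L'-L\|\le m\|\pi(L'-L)\|\qquad\text{for all $L'\in\cZ$ with }\|L'-L\|<1/m.
\]
The classes $L$ with given $\pi$ and $m$, in a ball of diameter less than $1/m$, form a Lipschitz graph over a subset of $\RR^{\rho-1}$. So we have removed a set of dimension at most $\rho-1$, and what remains has dimension greater than $\rho-\varepsilon$.

Let $L$ be a remaining class. We show that it has both properties in the theorem. By homogeneity we may assume $L=(1,a,b)$. Near $L$, the functions $\Theta_0$ and $\Theta_1$ are $C^1$ and non-negative, and they vanish on $\cZ$ by Lemma~\ref{lem:truncation}(b). So their differentials also vanish on $\cZ$ near $L$.

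Suppose that $s_X$ has a second-order Taylor expansion at $L$. Then $\Theta_1(L+v)=\mathcal Q(v)+o(\|v\|^2)$ for a positive semidefinite quadratic form $\mathcal Q$. This form vanishes on the tangent directions of $\cZ$, which span, so $\mathcal Q=0$. Thus
\begin{equation}\label{eq:flat}
\Theta_w(L+\eta K_X)=o(\eta^2)\qquad\text{as }\eta\to0
\end{equation}
holds for $w=1$.

Suppose instead that $\beta_X$ is differentiable at $L$. Then so is the directional derivative
\[
\partial_{K_X}\Theta_0=\partial_{K_X}\sigma^{[l]}+2\beta_X.
\]
It vanishes on $\cZ$ near $L$, so its differential at $L$ is zero. Integrating in the direction $K_X$ gives \eqref{eq:flat} for $w=0$.

It remains to contradict \eqref{eq:flat}. By Kronecker's theorem, every forward orbit of the linear flow with direction $b$ on $\RR^N/2\ZZ^N$ is dense. By compactness, there is a $\tau_0$ such that for every $q$ we can find $\tau\in[1,\tau_0]$ and an odd $\zeta$ with $|(q+\tau)b-\zeta|\le\frac14$. Define $\eta$ by $(1-2\eta)^{-1}=1+\tau/q$, so that $0<\eta\le\tau_0/q$. The class
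\[
L'=\frac{L+\eta K_X}{1-2\eta}=\bigl(1,\ a',\ (1+\tau/q)b\bigr)
\]
tends to $L$ as $q\to\infty$. Lemmas~\ref{lem:escape} and \ref{lem:truncation}(c) give $\Theta_w(L')\geq c/q^2\geq c\eta^2/\tau_0^2$ for $w=0,1$ and all large $q$. Since $\Theta_w$ is homogeneous, this contradicts \eqref{eq:flat}. \qed

\begin{eg}\label{eg:four}
Let $N=4$. We claim that $s_X$ is not twice differentiable at the ample Cartier class $G-K_X=(3,1,0)$, or equivalently at $L=(1,\frac13,0)$.

Take $l=0$. For an ample class $(1,a,b)$ we have $2+|\chi\one-b|>4(|\chi|+a)$. So along its ray, the upper limit $\min(a,1-a)$ in \eqref{eq:f} may be replaced by $a$. Substituting $t\chi$ for $\chi$ and integrating over $t$ gives
\[
s^{[0]}(1,a,b)=\frac13\int_{-a}^a\Bigl(\frac{16}{(2+|\chi\one-b|)^2}-1\Bigr)d\chi .
\]
Differentiating twice shows that this function is $C^2$.

An odd vector $\zeta$ has $\zeta_1\ne \zeta_2$ or $\zeta_3\neq \zeta_4$. Hence $Z_0$ contains all vectors $(y,y,y',y')$ and their permutations, and these span $\RR^4$. As above, a second-order expansion of $s_X$ at $L$ would force $\Theta_1(L+v)=o(\|v\|^2)$. This contradicts Lemma~\ref{lem:truncation}(c) with $a'=\frac13$ and $b'=(1/q,0,0,0)$.
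\end{eg}

The transcendence of the $\lambda_j$ is essential to our proof of Lemma~\ref{lem:gap}, so we leave the following open.

\begin{question}
Is there a globally $F$-regular projective variety over $\overline{\FF}_p$ whose $F$-signature function is not $C^2$ on the ample cone?
\end{question}

\begin{thebibliography}{HMM04}

\bibitem[AE06]{AE} I.~M. Aberbach and F.~Enescu, \emph{When does the $F$-signature exist?}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{15} (2006), 195--201.

\bibitem[AL03]{AL} I.~M. Aberbach and G.~J. Leuschke, \emph{The $F$-signature and strong $F$-regularity}, Math. Res. Lett. \textbf{10} (2003), 51--56.

\bibitem[CT26]{CT} J.~Cao and V.~Tosatti, \emph{Regularity of the volume function}, preprint (2026).

\bibitem[Han91]{Han} C.~Han, \emph{The Hilbert--Kunz function of a diagonal hypersurface}, Ph.D. thesis, Brandeis University, 1991.

\bibitem[HL02]{HL} C.~Huneke and G.~J. Leuschke, \emph{Two theorems about maximal Cohen--Macaulay modules}, Math. Ann. \textbf{324} (2002), 391--404.

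\bibitem[HMM04]{HMM} C.~Huneke, M.~A. McDermott and P.~Monsky, \emph{Hilbert--Kunz functions for normal rings}, Math. Res. Lett. \textbf{11} (2004), 539--546.

\bibitem[Kur06]{Kur} K.~Kurano, \emph{The singular Riemann--Roch theorem and Hilbert--Kunz functions}, J. Algebra \textbf{304} (2006), 487--499.

\bibitem[LP22]{LP1} S.~Lee and S.~Pande, \emph{The $F$-signature function on the ample cone}, arXiv:2210.00566.

\bibitem[LP26]{LP2} S.~Lee and S.~Pande, \emph{The $F$-signature function on the big cone}, arXiv:2609.36321.

\bibitem[MM23]{MM} C.~Meng and A.~Mukhopadhyay, \emph{$h$-function, Hilbert--Kunz density function and Frobenius--Poincar\'e function}, arXiv:2310.10270.

\bibitem[Mon06]{Mon} P.~Monsky, \emph{Mason's theorem and syzygy gaps}, J. Algebra \textbf{303} (2006), 373--381.

\bibitem[Pan23]{Pan} S.~Pande, \emph{A Frobenius version of Tian's alpha-invariant}, arXiv:2311.00989.

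\bibitem[SS10]{SS} K.~Schwede and K.~E. Smith, \emph{Globally $F$-regular and log Fano varieties}, Adv. Math. \textbf{224} (2010), 863--894.

\bibitem[Smi00]{Smi} K.~E. Smith, \emph{Globally $F$-regular varieties: applications to vanishing theorems for quotients of Fano varieties}, Michigan Math. J. \textbf{48} (2000), 553--572.

\bibitem[Tei10]{Tei} P.~Teixeira, \emph{Syzygy gap fractals I. Some structural results and an upper bound}, arXiv:1008.0583.

\bibitem[Tri15]{Tri} V.~Trivedi, \emph{Hilbert--Kunz density function and Hilbert--Kunz multiplicity}, arXiv:1510.03294.

\bibitem[Tuc12]{Tuc} K.~Tucker, \emph{$F$-signature exists}, Invent. Math. \textbf{190} (2012), 743--765.

\end{thebibliography}

\end{document}
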